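\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}

\title{A short derivation of the cylindrical type integrable\\ classical systems in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification, due to Fournier, \v{S}nobl and Winternitz, of the classical systems in $\EE_3$ with a magnetic field and two commuting integrals of motion of the cylindrical type,
\[
H=\tfrac12\big(\vec p+\vec A\,\big)^2+W,\qquad X_1=(p_\phi^A)^2+\dots,\qquad X_2=(p_Z^A)^2+\dots .
\]
We trade $H$ for the combination $2H-X_1/r^2-X_2$ and let the integrals fix the gauge. Integrability then amounts to twelve short equations, which can be derived and solved by hand. Their solutions form six families. The argument applies to smooth coefficients and needs no assumption of analyticity or genericity.
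\end{abstract}

\section{Introduction}

The problem treated here belongs to the classification of integrable and superintegrable Hamiltonian systems, reviewed in~\cite{MPW}. A system with three degrees of freedom is integrable if its Hamiltonian $H$ has two integrals $X_1$, $X_2$ such that the three functions are independent and Poisson commute. For a particle in a scalar potential in $\EE_3$, integrals quadratic in the momenta were linked to the separation of variables in~\cite{Makarov}. Cylindrical coordinates correspond to the potentials $W_1(r)+W_2(\phi)/r^2+W_3(Z)$.

With a magnetic field, quadratic integrals no longer force separability. Planar systems of this kind were studied in~\cite{DGRW,McW,BW}, and three-dimensional ones in~\cite{Zhalij,MSW,KMS}, among other works. The cylindrical case was classified by Fournier, \v{S}nobl and Winternitz~\cite{FSW}. They work with gauge invariant quantities and eliminate the scalar parts of the integrals through compatibility conditions. This leaves second order equations for $W$ and an inhomogeneous linear system for $\nabla W$. They show that the inhomogeneity vanishes, exclude rank $3$, and follow the branches of ranks $2$ and $1$ to nine final cases. The quantum classification~\cite{Kubu,KS} takes the same route. The separable families alone were rederived in~\cite{KRTT} from a separability ansatz.

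In this article we prove the full classical result without that elimination and without the rank analysis. We pass to three functions with leading terms $p_r^2$, $p_\phi^2$, $p_Z^2$, and we choose the gauge in which none of them contains its own momentum linearly. The terms quadratic in the vector potential, which make the gauge invariant equations long, then stay out of the computation. They return only in the final formula for $W$.

This normalization is borrowed from the quasi-St\"ackel Hamiltonians of Marikhin and Sokolov~\cite{MarSok}. Marikhin~\cite{Mar} used it in three dimensions for St\"ackel matrices of Benenti type, which do not include the cylindrical one. Our contribution is its application to the cylindrical problem and the solution of the resulting equations. The systems themselves are those of~\cite{FSW}, whose notation we keep for ease of comparison. The proof occupies Sections~\ref{sec:gauge}--\ref{sec:case2} and relies on none of the results just cited. The classification is collected as a theorem in Section~\ref{sec:concl}.

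\section{Formulation of the problem}

Let $(r,\phi,Z)$ be cylindrical coordinates. All coefficient functions are real and smooth on a product $I_r\times I_\phi\times I_Z$ of open intervals, with $I_r\subset(0,\infty)$. We allow $I_\phi=\mathbb R$, so that systems defined on the whole complement of the axis are included. With $p_\alpha^A=p_\alpha+A_\alpha$ for $\alpha=r,\phi,Z$, the Hamiltonian and the integrals are
\begin{equation}\label{HX}
\begin{gathered}
H=\frac12\Big((p_r^A)^2+\frac{(p_\phi^A)^2}{r^2}+(p_Z^A)^2\Big)+W,\\
X_1=(p_\phi^A)^2+\sum_\alpha s_1^\alpha p_\alpha^A+m_1,\qquad
X_2=(p_Z^A)^2+\sum_\alpha s_2^\alpha p_\alpha^A+m_2 .
\end{gathered}
\end{equation}
The magnetic field $\vec B=(B^r,B^\phi,B^Z)$ is defined by
\[
\dd A=B^r\,\dd\phi\wedge\dd Z+B^\phi\,\dd Z\wedge\dd r+B^Z\,\dd r\wedge\dd\phi ,
\]
and we assume $\vec B\not\equiv0$. The task is to find all solutions of
\begin{equation}\label{inv}
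\{H,X_1\}=\{H,X_2\}=\{X_1,X_2\}=0,
\end{equation}
with the convention $\{r,p_r\}=1$. Independence is automatic: the Jacobian of $(2H,X_1,X_2)$ with respect to the momenta is a polynomial with leading term $8p_rp_\phi p_Z$.

A gauge transformation $p\mapsto p+\dd\chi$, $A\mapsto A-\dd\chi$ is canonical and does not change $\vec B$, $W$, $s_j^\alpha$ or $m_j$. We work modulo these transformations, and modulo additive constants in $H$, $X_1$ and $X_2$. A prime denotes the derivative of a function of one variable. We often use the fact that if a product of two functions of disjoint sets of variables vanishes identically, then so does one of the factors.

\section{Hamiltonian and integrals of motion in an adapted gauge}\label{sec:gauge}

Number the coordinates $r,\phi,Z$ as $1,2,3$, and put
\[
h_1=2H-\frac{X_1}{r^2}-X_2,\qquad h_2=X_1,\qquad h_3=X_2 .
\]
In terms of the canonical momenta these functions have the form
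\[
h_i=p_i^2+\sum_l v_i^l\,p_l+u_i ,
\]
where $v_i^l$ and $u_i$ depend on the coordinates only. Since $\{r^{-2},h_j\}=-2r^{-3}v_j^1$ for $j=2,3$, the Leibniz rule shows that \eqref{inv} is equivalent to
\begin{equation}\label{rel}
\{h_2,h_3\}=0,\qquad \{h_1,h_j\}=\frac{2v_j^1}{r^3}\,h_2\quad(j=2,3).
\end{equation}
The brackets are given by
\begin{equation}\label{bracket}
\{h_i,h_j\}=D_jh_i-D_ih_j,\qquad D_i=2p_i\pd_i+\sum_l v_i^l\,\pd_l ,
\end{equation}
where $\pd_l$ differentiates with respect to the $l$th coordinate at fixed momenta. The part of \eqref{bracket} of highest degree in the momenta is
\begin{equation}\label{quad}
2\sum_l\big(p_j\,\pd_jv_i^l-p_i\,\pd_iv_j^l\big)\,p_l .
\end{equation}
On the right-hand sides of \eqref{rel} the only quadratic monomial is $p_2^2$.

The coefficient of $p_ip_j$ therefore gives $\pd_jv_i^i=\pd_iv_j^j$ for $i\ne j$. Thus $v_i^i=2\pd_i\chi$ for some function $\chi$. Taking $p_i+\pd_i\chi$ as the new momenta, we may assume that
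\[
v_1^1=v_2^2=v_3^3=0 .
\]
The four remaining terms of \eqref{quad} involve distinct monomials. For $(i,j)=(1,3)$ the monomial $p_2^2$ is not among them, so $v_3^1=0$. The other coefficients give $\pd_jv_i^l=0$ whenever $j\neq i$, with the single exception $\pd_2v_1^2=v_2^1/r^3$. Hence the quadratic terms of \eqref{rel} are satisfied precisely when
\begin{equation}\label{normal}
\begin{aligned}
h_1&=p_r^2+a\,p_\phi-\sigma(r)\,p_Z+u_1, \qquad\quad a=\frac{\psi(\phi)-r\rho(r)}{r^3},\\
X_1&=p_\phi^2+\psi'(\phi)\,p_r+\tau(\phi)\,p_Z+u_2,\\
X_2&=p_Z^2+\mu(Z)\,p_\phi+u_3,
\end{aligned}
\end{equation}
for five functions $\rho,\sigma,\psi,\tau,\mu$ of one variable.

Conversely, any triple \eqref{normal} defines a system \eqref{HX} through $2H=h_1+X_1/r^2+X_2$. Completing the squares, we find
\begin{gather}
A_r=\frac{\psi'}{2r^2},\qquad A_\phi=\frac{r^2(a+\mu)}{2},\qquad A_Z=\frac{\tau}{2r^2}-\frac\sigma2,\label{A}\\
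2W=u_1+\frac{u_2}{r^2}+u_3-A_r^2-\frac{A_\phi^2}{r^2}-A_Z^2,\label{W}\\
\vec B=\Big(\frac{\tau'}{2r^2}-\frac{r^2\mu'}{2},\ \ \frac{\tau}{r^3}+\frac{\sigma'}{2},\ \ r\mu-\frac{\rho'}{2}-\frac{\psi+\psi''}{2r^2}\Big).\label{B}
\end{gather}
The gauge invariant coefficients of the integrals are
\begin{equation}\label{sm}
\begin{aligned}
\vec s_1&=(\psi',\,-2A_\phi,\,\tau), & m_1&=u_2+A_\phi^2-\psi'A_r-\tau A_Z,\\
\vec s_2&=(0,\,\mu,\,-2A_Z), & m_2&=u_3+A_Z^2-\mu A_\phi .
\end{aligned}
\end{equation}

\section{The reduced determining equations}

For the functions \eqref{normal} we have $\pd_\phi a=\psi'/r^3$ and
\[
D_1=2p_r\pd_r+a\pd_\phi-\sigma\pd_Z,\qquad
D_2=\psi'\pd_r+2p_\phi\pd_\phi+\tau\pd_Z,\qquad
D_3=\mu\pd_\phi+2p_Z\pd_Z .
\]
We read off the coefficients of $p_r$, $p_\phi$, $p_Z$ and $1$ in \eqref{rel}, in that order. The relation $\{h_2,h_3\}=0$ gives
\begin{equation}\label{E23}
\mu\psi''=0,\qquad 2\pd_\phi u_3=-\tau\mu',\qquad 2\pd_Zu_2=-\mu\tau',\qquad
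\mu\,\pd_\phi u_2=\psi'\pd_ru_3+\tau\,\pd_Zu_3 .
\end{equation}
The relation $\{h_1,h_3\}=0$ gives
\begin{equation}\label{E13}
\pd_ru_3=0,\qquad \mu\psi'+r^3\sigma\mu'=0,\qquad \pd_Zu_1=0,\qquad
\mu\,\pd_\phi u_1=a\,\pd_\phi u_3-\sigma\,\pd_Zu_3 .
\end{equation}
The relation $\{h_1,h_2\}=2\psi'h_2/r^3$ gives
\begin{subequations}\label{E12}
\begin{gather}
2\pd_ru_2=-a\psi''-2\psi'^2/r^3,\qquad 2\pd_\phi u_1=-\psi'\pd_ra,\label{E12a}\\
\psi'\,(r^3\sigma'+2\tau)+(\psi-r\rho)\,\tau'=0,\label{E12b}\\
\psi'\,(\pd_ru_1-2u_2/r^3)+\tau\,\pd_Zu_1=a\,\pd_\phi u_2-\sigma\,\pd_Zu_2 .\label{E12c}
\end{gather}
\end{subequations}
These twelve equations are necessary and sufficient for \eqref{inv}. We solve them separately for constant and for nonconstant $\psi$.

\section{Solutions for Case 1: $\psi'\equiv0$}\label{sec:case1}

A constant $\psi$ can be absorbed into $r\rho$, so we take $\psi=0$ and $a=-\rho/r^2$. Equations \eqref{E23}--\eqref{E12} then say that $u_1$ is an arbitrary function of $r$, that $u_2$ and $u_3$ do not depend on $r$, and that
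\begin{gather}
2\pd_Zu_2=-\mu\tau',\qquad 2\pd_\phi u_3=-\tau\mu',\qquad \mu\,\pd_\phi u_2=\tau\,\pd_Zu_3,\label{S1}\\
a\tau'=\sigma\mu'=0,\qquad a\,\pd_\phi u_j=\sigma\,\pd_Zu_j\quad(j=2,3).\label{S2}
\end{gather}
This system is symmetric under the exchange $(\phi,\tau,u_2,a)\leftrightarrow(Z,\mu,u_3,-\sigma)$. In the potentials below, $u_1$ and the other terms of \eqref{W} that depend on $r$ alone are gathered into an arbitrary function $W_1(r)$.

\subsection{Case 1a: systems with a cyclic coordinate}

Three families of solutions of \eqref{S1}--\eqref{S2} are evident. Their fields follow from \eqref{W} and \eqref{B}.

\medskip\noindent
\textbf{Family I.} Here $\tau=\tau_0$, $\mu=\mu_0$, $u_2$ and $u_3$ are constant, while $\rho$ and $\sigma$ are arbitrary:
\begin{equation}\label{I}
\vec B=\Big(0,\ \frac{\tau_0}{r^3}+\frac{\sigma'}2,\ \mu_0r-\frac{\rho'}2\Big),\qquad W=W_1(r).
\end{equation}
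\textbf{Family II.} Here $\tau=\sigma=0$ and $u_2$ is constant, while $\rho$, $\mu$ and $u_3=2W_3(Z)$ are arbitrary:
\begin{equation}\label{II}
\vec B=\Big({-\frac{r^2\mu'}2},\ 0,\ r\mu-\frac{\rho'}2\Big),\qquad
W=W_1(r)+W_3(Z)+\frac{\rho\mu}4-\frac{r^2\mu^2}8 .
\end{equation}
\textbf{Family III.} Here $\mu=\rho=0$ and $u_3$ is constant, while $\sigma$, $\tau$ and $u_2=2W_2(\phi)$ are arbitrary:
\begin{equation}\label{III}
\vec B=\Big(\frac{\tau'}{2r^2},\ \frac{\tau}{r^3}+\frac{\sigma'}2,\ 0\Big),\qquad
W=W_1(r)+\frac{W_2(\phi)}{r^2}+\frac{\sigma\tau}{4r^2}-\frac{\tau^2}{8r^4}.
\end{equation}

Suppose that $a\not\equiv0$. Then $\tau$ is constant by \eqref{S2}, so $\pd_Zu_2=0$ by \eqref{S1}, and $u_2$ is constant by \eqref{S2}. There are two possibilities.
\begin{itemize}
\item If $\tau\ne0$, we obtain in turn $\pd_Zu_3=0$ from \eqref{S1}, $\pd_\phi u_3=0$ from \eqref{S2}, and $\mu'=0$ from \eqref{S1}. This is Family I.
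\item If $\tau=0$, then $\pd_\phi u_3=0$ and $\sigma\mu'=\sigma\pd_Zu_3=0$. This is Family I when $\sigma\not\equiv0$, and Family II when $\sigma\equiv0$.
\end{itemize}
By symmetry, $\sigma\not\equiv0$ leads to Family I or III.

Now let $a\equiv\sigma\equiv0$. If $\tau\equiv0$, then $\mu\not\equiv0$ because $\vec B\not\equiv0$. By \eqref{S1}, $u_2$ is constant and $u_3$ depends on $Z$ alone, so we are in Family II. In the same way $\mu\equiv0$ leads to Family III. Only one possibility is left.

\subsection{Case 1b: $\rho\equiv\sigma\equiv0$, $\tau\not\equiv0$, $\mu\not\equiv0$}

Equations \eqref{S2} now hold trivially. Write $\tau=T'(\phi)$ and $\mu=M'(Z)$. The first two equations in \eqref{S1} give
\begin{equation}\label{u23}
u_2=2W_2(\phi)-\tfrac12MT'',\qquad u_3=2W_3(Z)-\tfrac12TM'',
\end{equation}
and the third becomes
\begin{equation}\label{func}
M'\,(MT'''-4W_2')=T'\,(TM'''-4W_3').
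\end{equation}
Evaluate \eqref{func} at two values of $Z$ at which $M'\neq0$ and the values of $M$ differ. The two resulting linear equations express $T'''$ and $W_2'$ as constant linear combinations of $TT'$ and $T'$. The same argument applies with $\phi$ and $Z$ exchanged. Hence, for suitable constants,
\begin{align*}
T'''&=(3CT+\tilde C_1)\,T', & 4W_2'&=(kT+4w_0)\,T',\\
M'''&=(3\hat CM+C_1)\,M', & 4W_3'&=(\hat kM+4\hat w_0)\,M'.
\end{align*}
Substitute these into \eqref{func}, cancel $M'T'$ on an open set where it is nonzero, and compare the coefficients of $MT$, $T$, $M$ and $1$. We find that \eqref{func} holds if and only if $\hat C=C$, $k=-C_1$, $\hat k=-\tilde C_1$ and $\hat w_0=w_0$. One integration gives the result.

\medskip\noindent
\textbf{Family IV.} The functions $M$ and $T$ are nonconstant solutions of
\begin{equation}\label{IVode}
M''=\tfrac32CM^2+C_1M+\tfrac12C_2,\qquad T''=\tfrac32CT^2+\tilde C_1T+\tfrac12\tilde C_2,
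\end{equation}
and $u_2$, $u_3$ are given by \eqref{u23} with $W_2=w_0T-\frac18C_1T^2$ and $W_3=w_0M-\frac18\tilde C_1M^2$. The fields are
\begin{equation}\label{IV}
\begin{gathered}
\vec B=\Big(\frac{T''}{2r^2}-\frac{r^2M''}2,\ \frac{T'}{r^3},\ rM'\Big),\\
W=W_1(r)+\frac{W_2}{r^2}+W_3-\frac{MT''}{4r^2}-\frac{TM''}4-\frac{r^2M'^2}8-\frac{T'^2}{8r^4}.
\end{gathered}
\end{equation}

A further integration of \eqref{IVode} gives $M'^2=CM^3+C_1M^2+C_2M+C_3$, and similarly for $T$. For $C\ne0$ we thus have $M=\frac4C\wp(Z-Z_0)-\frac{C_1}{3C}$, with a possibly degenerate Weierstrass function $\wp$ and a complex constant $Z_0$. For $C=0$ equations \eqref{IVode} are linear and their solutions are elementary. The same pair of equations is familiar from the planar problem of the Cartesian type~\cite{DGRW}.

\section{Solutions for Case 2: $\psi'\not\equiv0$}\label{sec:case2}

On an interval where $\psi'\ne0$, put $\lambda=\tau'/\psi'$. Equation \eqref{E12b} divided by $\psi'$, and the $\phi$-derivative of the result, read
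\[
r^3\sigma'+2\tau+(\psi-r\rho)\lambda=0,\qquad 3\psi'\lambda+(\psi-r\rho)\lambda'=0 .
\]
If $r\rho$ is not constant, the second equation forces $\lambda'=0$ and then $\lambda=0$. So whether or not $r\rho$ is constant, the first equation shows that $r^3\sigma'$ is constant. Thus
\[
\sigma=\sigma_0+\frac{\tau_0}{r^2}
\]
for some constants $\sigma_0$, $\tau_0$. The second equation in \eqref{E13} is now the polynomial identity $\mu\psi'+(\sigma_0r^3+\tau_0r)\mu'=0$ in $r$. Its constant term gives
\[
\mu\equiv0 .
\]
What is left of \eqref{E23}--\eqref{E12} says that $u_1$ and $u_2$ do not depend on $Z$, that $u_3=2W_3(Z)$, and that
\begin{gather}
\tau W_3'=\sigma W_3'=0,\qquad (\psi-r\rho)\,\tau'+2\psi'\,(\tau-\tau_0)=0,\label{tau}\\
2\pd_ru_2=-a\psi''-\frac{2\psi'^2}{r^3},\qquad 2\pd_\phi u_1=-\psi'\pd_ra,\qquad
\psi'\Big(\pd_ru_1-\frac{2u_2}{r^3}\Big)=a\,\pd_\phi u_2 .\label{P}
\end{gather}
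Observe that $\tau$ and $\sigma$ do not enter \eqref{P}.

\subsection{Case 2a: $\tau$ is constant}

By \eqref{tau} we have $\tau=\tau_0$. Consider the planar Hamiltonian $H_0$ and the function $X_0$ of the polar type defined by
\[
X_0=p_\phi^2+\psi'p_r+u_2,\qquad 2H_0=p_r^2+a\,p_\phi+u_1+X_0/r^2 .
\]
Equations \eqref{P} are all that remains of the determining equations when $\tau=\sigma=\mu=u_3=0$. They therefore state exactly that $\{H_0,X_0\}=0$.

\medskip\noindent
\textbf{Family V.} The system is the direct sum of a planar system with an integral of the polar type and a motion along the axis:
\[
H=H_0+\tfrac12(p_Z^2-\sigma_0p_Z)+W_3(Z),\qquad X_1=X_0+\tau_0p_Z,\qquad X_2=p_Z^2+2W_3(Z).
\]
The function $W_3$ is arbitrary if $\tau_0=\sigma_0=0$, and constant otherwise. The fields are
\begin{equation}\label{V}
\vec B=\Big(0,\ 0,\ -\frac{\rho'}2-\frac{\psi+\psi''}{2r^2}\Big),\qquad W=W_{12}(r,\phi)+W_3(Z),
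\end{equation}
where $2W_{12}=u_1+u_2/r^2-\psi'^2/(4r^4)-r^2a^2/4$ and $u_1$, $u_2$ satisfy \eqref{P}.

\medskip
To express \eqref{P} through the potential, eliminate $u_1$ in favour of $W_{12}$. The first two equations then prescribe $\pd_ru_2$ and $\pd_\phi u_2$. Their compatibility condition and the third equation become
\begin{equation}\label{Vpde}
\begin{gathered}
4r^3\,\pd_r\pd_\phi(r^2W_{12})=\psi'\,(r^3\rho''-r^2\rho'+r\rho-3\psi''-4\psi)+\psi'''\,(r\rho-\psi),\\
r\psi'\,\pd_rW_{12}=(\psi-r\rho)\,\pd_\phi W_{12}.
\end{gathered}
\end{equation}
These are the equations by which this family is described in~\cite{FSW}. The analysis there also ends with this reduction to the planar problem, whose solutions are the subject of~\cite{McW}.

\subsection{Case 2b: $\tau$ is not constant}

By \eqref{tau}, both $W_3$ and $r\rho$ are constant. So $\beta=\psi-r\rho$ is a nonconstant function of $\phi$ alone, and $a=\beta/r^3$. Put
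\[
N=\beta\beta''+2\beta'^2,\qquad Ly=\beta y'+2\beta'y .
\]
The first two equations in \eqref{P} give
\begin{equation}\label{u12}
u_2=\frac{N}{4r^2}+U_2(\phi),\qquad u_1=\frac{3\beta^2}{4r^4}+U_1(r),
\end{equation}
and the third becomes
\[
\beta'\,r^3U_1'=\frac{LN+12\beta^2\beta'}{4r^2}+LU_2 .
\]
Evaluating this at one value of $\phi$ with $\beta'\ne0$ shows that $r^3U_1'=2c-f_1/(4r^2)$ for some constants $c$, $f_1$. We compare powers of $r$ and append the last equation of \eqref{tau}:
\[
LN=-(12\beta^2+f_1)\,\beta',\qquad LU_2=2c\,\beta',\qquad L\tau=2\tau_0\,\beta' .
\]
Since $\beta Ly=(\beta^2y)'$, all three equations integrate at once:
\begin{equation}\label{int1}
\beta^2N=\beta_1-\tfrac12f_1\beta^2-3\beta^4,\qquad \beta^2(U_2-c)=c_1,\qquad \beta^2(\tau-\tau_0)=\tau_1 .
\end{equation}
Since $(\beta^4\beta'^2)'=2\beta^3\beta'N$, the first of them integrates once more:
\begin{equation}\label{int2}
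4\beta^4\beta'^2+4\beta^6+f_1\beta^4-4\beta_1\beta^2=\beta_2 .
\end{equation}
Here $\beta_1,\beta_2,c_1,\tau_1$ are constants. The two integrating factors for the equation for $\beta$ are those of~\cite{FSW}.

We claim that $\tau_1\ne0$. Otherwise $\beta$ vanishes on an interval where $\tau\ne\tau_0$, and so $\beta_1=\beta_2=0$. By \eqref{int2}, the continuous function $\beta'^2+\beta^2$ then equals a positive constant on the closure of $\{\beta\ne0\}$ and vanishes on its complement. Both sets are nonempty, which is impossible because $I_\phi$ is connected.

Hence $\beta$ has no zeros, and every step above can be reversed. Eliminating $f_1$ between \eqref{int1} and \eqref{int2} gives
\begin{equation}\label{VIode}
\beta''+\beta+\frac{\beta_1}{\beta^3}+\frac{\beta_2}{2\beta^5}=0 .
\end{equation}
Conversely, \eqref{int2} is the energy integral of \eqref{VIode}, with $f_1$ as its constant, and the two together return the first equation in \eqref{int1}.

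\medskip\noindent
\textbf{Family VI.} The function $\beta$ is a nonconstant solution of \eqref{VIode} without zeros, and $\tau=\tau_0+\tau_1/\beta^2$ with $\tau_1\neq0$. Up to the additive constants in $H$, $X_1$ and $X_2$, we have $u_3=0$, and $u_1$, $u_2$ are given by \eqref{u12} with $U_1=f_1/(16r^4)$ and $U_2=c_1/\beta^2$. By \eqref{int1} and \eqref{int2},
\[
N-\beta'^2=-2\beta^2-\frac{f_1}4-\frac{\beta_2}{4\beta^4}.
\]
With $W_0=c_1/2+\sigma_0\tau_1/4$, formulas \eqref{W} and \eqref{B} therefore give
\begin{equation}\label{VI}
\vec B=\Big({-\frac{\tau_1\beta'}{r^2\beta^3}},\ \frac{\tau_1}{r^3\beta^2},\ \frac{2\beta_1\beta^2+\beta_2}{4r^2\beta^5}\Big),\qquad
W=\frac{W_0}{r^2\beta^2}-\frac{4\tau_1^2+\beta_2}{32\,r^4\beta^4}.
\end{equation}

Equation \eqref{int2} is solved by a quadrature. For $\beta_2=0$ the solution is elementary:
\[
8\beta^2=\sqrt{f_1^2+64\beta_1}\,\sin2(\phi-\phi_0)-f_1 .
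\]

\section{Conclusions}\label{sec:concl}

Section~\ref{sec:gauge} brought every solution of \eqref{inv} to the form \eqref{normal}. For functions of that form, \eqref{inv} is equivalent to \eqref{E23}--\eqref{E12}, and Sections~\ref{sec:case1} and~\ref{sec:case2} exhausted the solutions of these equations. We have proved the following result, first obtained in~\cite{FSW}.

\begin{theorem}
Let $H$, $X_1$, $X_2$ be of the form \eqref{HX}, with smooth coefficients on $I_r\times I_\phi\times I_Z$ and with $\vec B\not\equiv0$. These functions are in involution if and only if, up to a gauge transformation and additive constants, they are given on the whole domain by \eqref{normal}--\eqref{W} with the data of one of the following families.
\begin{enumerate}
\item[\rm I.] The fields \eqref{I}, with arbitrary $\rho(r)$, $\sigma(r)$, $W_1(r)$. Both $p_\phi$ and $p_Z$ are conserved.
\item[\rm II.] The fields \eqref{II}, with arbitrary $\rho(r)$, $\mu(Z)$, $W_1(r)$, $W_3(Z)$. The momentum $p_\phi$ is conserved.
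\item[\rm III.] The fields \eqref{III}, with arbitrary $\sigma(r)$, $\tau(\phi)$, $W_1(r)$, $W_2(\phi)$. The momentum $p_Z$ is conserved.
\item[\rm IV.] The fields \eqref{IV}, with arbitrary $W_1(r)$ and with elliptic or elementary functions $M(Z)$, $T(\phi)$ satisfying \eqref{IVode}.
\item[\rm V.] The fields \eqref{V} subject to \eqref{Vpde}, that is, a planar system with an integral of the polar type together with an independent motion in a potential $W_3(Z)$.
\item[\rm VI.] The fields \eqref{VI}, with $\beta(\phi)$ satisfying \eqref{VIode}. The momentum $p_Z$ is conserved.
\end{enumerate}
In every case the gauge invariant coefficients of the integrals are given by \eqref{sm}.
\end{theorem}

The conserved momenta refer to the gauge \eqref{A}. In an arbitrary gauge they are the first order integrals $p_\phi^A+\frac12(\rho-r^2\mu)$ and $p_Z^A+\frac12(\sigma-\tau/r^2)$. The families overlap for special values of their data. A system on the complement of the axis must in addition have $\vec B$, $W$, $\vec s_j$ and $m_j$ periodic in $\phi$.

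The nine cases listed in the conclusions of~\cite{FSW} correspond to the six families as follows.
\begin{center}
\begin{tabular}{l|ccc|cccccc}
 & \multicolumn{3}{c|}{rank $2$} & \multicolumn{6}{c}{rank $1$}\\
Case in~\cite{FSW} & (a) & (b) & (c) & (a) & (b) & (c) & (d) & (e) & (f)\\ \hline
Family & I & V & VI & IV, II & II & III & II & III & V
\end{tabular}
\end{center}

The adapted gauge also explains the two families governed by nonlinear ordinary differential equations. In Family IV the integrals $X_1$ and $X_2$ involve only $\phi$, $Z$ and their momenta, so they form a planar system of the Cartesian type. In Family VI the term $\tau_1p_Z/\beta^2$ of $X_1$ enters in the same way as $c_1/\beta^2$. This family thus arises from a planar system of the polar type when one coupling constant is made to depend linearly on the conserved momentum $p_Z$.

\begin{thebibliography}{99}

\bibitem{MPW} W. Miller Jr, S. Post and P. Winternitz, Classical and quantum superintegrability with applications, \emph{J. Phys. A} \textbf{46} (2013) 423001.

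\bibitem{Makarov} A. A. Makarov, J. A. Smorodinsky, Kh. Valiev and P. Winternitz, A systematic search for nonrelativistic systems with dynamical symmetries, \emph{Nuovo Cimento A} \textbf{52} (1967) 1061.

\bibitem{DGRW} B. Dorizzi, B. Grammaticos, A. Ramani and P. Winternitz, Integrable Hamiltonian systems with velocity-dependent potentials, \emph{J. Math. Phys.} \textbf{26} (1985) 3070.

\bibitem{McW} E. McSween and P. Winternitz, Integrable and superintegrable Hamiltonian systems in magnetic fields, \emph{J. Math. Phys.} \textbf{41} (2000) 2957.

\bibitem{BW} J. B\'erub\'e and P. Winternitz, Integrable and superintegrable quantum systems in a magnetic field, \emph{J. Math. Phys.} \textbf{45} (2004) 1959.

\bibitem{Zhalij} A. Zhalij, Quantum integrable systems in three-dimensional magnetic fields: the Cartesian case, \emph{J. Phys.: Conf. Ser.} \textbf{621} (2015) 012019.

\bibitem{MSW} A. Marchesiello, L. \v{S}nobl and P. Winternitz, Three-dimensional superintegrable systems in a static electromagnetic field, \emph{J. Phys. A} \textbf{48} (2015) 395206.

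\bibitem{KMS} O. Kub\r{u}, A. Marchesiello and L. \v{S}nobl, New classes of quadratically integrable systems in magnetic fields: the generalized cylindrical and spherical cases, arXiv:2206.15305.

\bibitem{FSW} F. Fournier, L. \v{S}nobl and P. Winternitz, Cylindrical type integrable classical systems in a magnetic field, \emph{J. Phys. A} \textbf{53} (2020) 085203, arXiv:1909.05307.

\bibitem{Kubu} O. Kub\r{u}, \emph{Integrable and superintegrable systems of cylindrical type in magnetic fields}, Master's thesis, Czech Technical University in Prague (2020), arXiv:2210.02393.

\bibitem{KS} O. Kub\r{u} and L. \v{S}nobl, Quantum cylindrical integrability in magnetic fields, \emph{SciPost Phys. Proc.} \textbf{14} (2023) 032.

\bibitem{KRTT} O. Kub\r{u}, D. Reyes, P. Tempesta and G. Tondo, Hamiltonian integrable systems in a magnetic field and symplectic-Haantjes geometry, arXiv:2401.16897.

\bibitem{MarSok} V. G. Marikhin and V. V. Sokolov, Pairs of commuting Hamiltonians quadratic in momenta, arXiv:0710.4035.

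\bibitem{Mar} V. G. Marikhin, On three-dimensional quasi-St\"ackel Hamiltonians, arXiv:1312.4081.

\end{thebibliography}

\end{document}
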